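\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sb}{\mathcal{S}_b}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\Fs}{\tilde F_{\sharp}}
\newcommand{\grad}{\nabla}

\begin{document}
\setlength{\parskip}{1mm}

\begin{center}
{\bf A SHORT PROOF OF THE FACTORIZATION METHOD\\ FOR DEFECTS IN AN ANISOTROPIC MEDIUM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cakoni and Harris characterized the support of a penetrable defect in a known anisotropic medium in $\R^2$ or $\R^3$ by the range of the square root of an operator $\Fs$ built from far field data. We give a short proof of their theorem. We show directly that the quadratic form of $\Fs$ is comparable to the squared $H^1$ norm of the background field on the defect. The lower bound is the triangle inequality combined with a standard compactness argument. The upper bound holds because the absolute value in $\Fs$ changes, up to an overall sign, only finitely many eigenvalues. No abstract range identity is quoted and no interior transmission problem is solved. The proof covers both signs of the contrast, absorbing defects, and all sampling points, including those on the boundary of the defect.
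\end{abstract}

{\bf Keywords}: factorization method, range identity, anisotropic media, inverse scattering, non-destructive testing.

\section{Introduction}
A basic task in non-destructive testing is to locate flaws in a body whose healthy state is known, using the waves that the body scatters. For an anisotropic flaw the data do not determine the coefficients, so the natural unknown is the region $D_0$ that the flaw occupies. The factorization method of Kirsch \cite{K98}, \cite{KG} decides whether a point belongs to this region by a range test. It was adapted to inhomogeneous backgrounds in \cite{GMMR} and \cite{BKL}. Cakoni and Harris \cite{CH} established it for anisotropic, possibly absorbing defects in an anisotropic host. Their main result (Theorem 4.9 of the arXiv version) states that $z\in D_0$ exactly when a test function $\phi_z$ lies in the range of $\Fs^{1/2}$. Here $\tilde F$ is a normalized difference of far field operators and $\Fs=|\Re\tilde F|+|\Im\tilde F|$.

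The proof in \cite{CH} factorizes $\tilde F$, uses the Fredholm theory of the interior transmission problem to treat the test functions, and then invokes the range identities of Kirsch and Grinberg \cite[Theorem 2.15]{KG} and Lechleiter \cite[Theorem 2.1]{L}. Furuya \cite[Section 3]{F19} found a counterexample to the second of these and proved a corrected version, which suffices for \cite{CH}. Much of the difficulty lies in these abstract theorems. In \cite{KG} and \cite{F19} the middle operator $T$ of the factorization is first reduced to a normal form. One then constructs an isomorphism which transfers the absolute value from $\Re\tilde F$ to $\Re T$, and finally proves that the resulting new middle operator is coercive. We refer to \cite{CCH} for a textbook account of the method.

In this paper we prove the theorem of Cakoni and Harris without constructing a middle operator for $\Fs$. Let $Hg$ be the background field with Herglotz density $g$, restricted to $D_0$. We obtain
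\begin{equation}\label{key}
c\|Hg\|^2\le |(\tilde Fg,g)|\le(\Fs g,g)\le C\|Hg\|^2
\end{equation}
from two observations. The middle inequality is the triangle inequality, so the coercivity of $T$ itself gives the lower bound. For one choice of sign, $|\Re\tilde F|$ differs from $\pm\Re\tilde F$ by finitely many rank one terms, and the eigenvalue equation bounds each of them by $\|Hg\|^2$. The scattering part of the proof is also shortened. One Green's identity gives both the factorization and the test for points, a cutoff function replaces the interior transmission problem, and all cases of the contrast reduce to a pointwise inequality.

Several of the ingredients are known. The factorization and the energy expressions behind Theorem \ref{thmT} are those of \cite{CH}. The compactness argument for the first inequality in \eqref{key} is that of \cite[Lemma 1.17]{KG}. The finiteness of the number of eigenvalues of one sign already plays a role in \cite{KG}, and it underlies the monotonicity method \cite{LL}, \cite{GH}, \cite{HPS}, \cite{F21}. Passing from inequalities to ranges is Douglas' lemma \cite{D}, which is used in this way for impedance tomography in \cite{H13}. The estimate \eqref{key} is itself a known consequence of the classical construction, and estimates of this type drive the generalized linear sampling method \cite{AH}. Our contribution is its direct derivation and the short proof that results.

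Section 2 describes the problem and lists the facts about direct scattering that we use. Section 3 derives the factorization. In Section 4 we prove \eqref{key} and the characterization of the defect. The indicator function is that of \cite{CH}, where numerical examples can be found.

\section{Formulation of the Problem}\label{problem}
Let $m\in\{2,3\}$ and $k>0$. The host occupies a bounded open set $D\subset\R^m$, and the defect occupies a nonempty open set $D_0$ with $\overline{D}_0\subset D$. The defect may have several components, but its exterior $\Omega:=\R^m\setminus\overline{D}_0$ is connected. Both boundaries are piecewise smooth, which as usual includes being Lipschitz.

The background is given by a real symmetric, uniformly positive definite matrix $A$ and a positive function $n$. They are $C^1$ in $D$ up to the boundary, and they equal $I$ and $1$ outside $\overline D$. The defective medium has bounded coefficients $A_0$, $n_0$ which agree with $A$, $n$ in $\Omega$. The matrix $A_0$ is complex symmetric, and for some $c_0>0$
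$$\Re A_0\ge c_0I,\qquad \Im A_0\le0,\qquad \Re n_0\ge c_0,\qquad \Im n_0\ge0\qquad\text{in } D_0.$$
We write $P[\xi]:=P\xi\cdot\overline\xi$ for a matrix $P$ and $\xi\in\C^m$, and we set $J:=|\Im A_0|=-\Im A_0$. Inner products are linear in the first argument. Waves in the two media satisfy
\begin{align}
\grad\cdot A\grad u+k^2nu&=0,\label{bg}\\
\grad\cdot A_0\grad u+k^2n_0u&=0.\label{df}
\end{align}

A function $p$ is called radiating if it solves the Helmholtz equation outside some ball and satisfies the Sommerfeld condition. Its far field pattern $p^\infty$ on the unit sphere $\Sp$ is defined by
$$p(x)=\frac{e^{ik|x|}}{|x|^{(m-1)/2}}\Big(p^\infty(x/|x|)+O(1/|x|)\Big),\qquad |x|\to\infty.$$
For $d\in\Sp$, let $u_b(\cdot,d)$ and $u_0(\cdot,d)$ be the solutions in $H^1_{loc}(\R^m)$ of \eqref{bg} and \eqref{df} that differ from $e^{ikx\cdot d}$ by a radiating function. The far field patterns of these differences are the continuous kernels of compact integral operators $F_b$ and $F_0$ on $L^2(\Sp)$. The {\it inverse problem} is to find $D_0$ from $F_0$ when the background is known. With $\gamma_2=e^{i\pi/4}/\sqrt{8\pi k}$ and $\gamma_3=1/(4\pi)$, we define
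$$\Sb:=I+2ik\overline{\gamma_m}\,F_b,\qquad \tilde F:=\gamma_m^{-1}\Sb^*(F_0-F_b),\qquad \Fs:=|\Re\tilde F|+|\Im\tilde F|,$$
where $\Re\tilde F=(\tilde F+\tilde F^*)/2$ and $\Im\tilde F=(\tilde F-\tilde F^*)/(2i)$.

\begin{remark}
{\em The conjugation on $\gamma_m$ matters only for $m=2$. It is missing from Definition 2.1 of \cite{CH}. The operator above is the unitary scattering operator meant there, and its adjoint $I-2ik\gamma_mF_b^*$ is the one that occurs in the proof of Lemma 3.1 of \cite{CH}.}
\end{remark}

Fix an open ball $B\supset\overline D$ centered at the origin, with outward normal $\nu$, and put
$$W(p,r):=\int_{\partial B}\big(p\,\partial_\nu\overline r-\overline r\,\partial_\nu p\big)\,ds.$$
We use the following standard facts about the background (see \cite{CC}, \cite{CK}).

\noindent{\bf (a) Far fields.} If $p$ and $r$ are radiating solutions of the Helmholtz equation outside a compact subset of $B$, then
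\begin{equation}\label{ff}
\gamma_mW(p,e^{ikx\cdot d})=p^\infty(d),\qquad W(p,r)=-2ik\,(p^\infty,r^\infty).
\end{equation}
By Rellich's lemma, a radiating function with zero far field pattern vanishes outside a ball.

\noindent{\bf (b) Unique continuation.} An $H^1_{loc}$ solution of \eqref{bg} in a connected open set vanishes identically if it vanishes on a nonempty open subset. For Lipschitz $A$ see \cite[Section 17.2]{Ho}. The property passes across $\partial D$, because a solution vanishing on one side also solves, locally, the equation whose coefficients are extended from the other side.

\noindent{\bf (c) Variational form.} Let $\mathbb T_k$ be the Dirichlet-to-Neumann map for radiating solutions outside $B$, and define on $H^1(B)$
$$a(p,\varphi):=\int_B\big(A\grad p\cdot\grad\overline\varphi-k^2np\overline\varphi\big)\,dx-\int_{\partial B}\overline\varphi\,\mathbb T_kp\,ds.$$
This form is bounded, and $\Re\int_{\partial B}\overline p\,\mathbb T_kp\,ds\le0$ (see \cite{CM}). By (a), (b) and the Fredholm alternative, the equation $a(p,\cdot)=\ell$ is well posed for bounded antilinear functionals $\ell$. If $\ell$ has compact support in $B$, this equation is the weak form of $\grad\cdot A\grad p+k^2np=-\ell$ with $p$ radiating, and we regard $p$ as defined on $\R^m$. In that case \eqref{ff} gives $\Im a(p,p)=-k\|p^\infty\|^2$.

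\noindent{\bf (d) Green's function.} The Green's function $\G(\cdot,z)\in W^{1,1}_{loc}(\R^m)\cap H^1_{loc}(\R^m\setminus\{z\})$ is the radiating solution of $\grad\cdot A\grad\G+k^2n\G=-\delta_z$. For $z\notin\partial D$ it is obtained by freezing the coefficients. The fundamental solution $\Phi_z$ of $-\grad\cdot A(z)\grad$ with pole $z$ has $|\grad\Phi_z|$ comparable to $|x-z|^{1-m}$. Since $m\le3$, both $\Phi_z$ and $(A-A(z))\grad\Phi_z$ are square integrable near $z$. A cutoff of $\Phi_z$ therefore solves the equation up to an error in $H^{-1}$, which is removed by (c). Hence
\begin{equation}\label{sing}
\G(\cdot,z)-\Phi_z\ \text{ is of class $H^1$ near } z.
\end{equation}
For $z\in\partial D$ one starts instead from the Green's function of \cite{LSW}; at such points we use only the defining equation. The test functions are
$$\phi_z:=\Sb^*\G^\infty(\cdot,z),\qquad z\in\R^m.$$

\begin{definition}
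{\em The wave number $k$ is a transmission eigenvalue for $D_0$ if there is a nonzero pair $(w,v)\in H^1(D_0)\times H^1(D_0)$ such that $w$ solves \eqref{df} in $D_0$, $v$ solves \eqref{bg} in $D_0$, and
\begin{equation}\label{itp}
w=v,\qquad \nu\cdot A_0\grad w=\nu\cdot A\grad v\qquad\text{on }\partial D_0,
\end{equation}
where $\nu$ here denotes the normal to $\partial D_0$.}
\end{definition}

\begin{lemma}\label{absorb}
If $\Im n_0>0$ in $D_0$, or $\Im A_0<0$ in $D_0$, then $k$ is not a transmission eigenvalue.
\end{lemma}
\begin{proof}
For a pair $(w,v)$ as in the definition, Green's identity and \eqref{itp} give
$$\int_{D_0}\big(A_0[\grad w]-k^2n_0|w|^2\big)\,dx=\int_{D_0}\big(A[\grad v]-k^2n|v|^2\big)\,dx\in\R.$$
Taking imaginary parts, we get $w=0$ in the first case. In the second case we get $\grad w=0$, and then $w=0$ by \eqref{df}. So $v$ has zero Cauchy data. Its extension by zero solves \eqref{bg} in $\R^m$, and $v=0$ by (b).
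\end{proof}

\section{Factorization of the Far Field Operator}
For $g\in L^2(\Sp)$ let $v_g:=\int_\Sp u_b(\cdot,d)g(d)\,ds(d)$. Let $X$ be the closed subspace of $H^1(D_0)$ consisting of the solutions of \eqref{bg} in $D_0$, and define the bounded operator
$$H:L^2(\Sp)\to X,\qquad Hg:=v_g|_{D_0}.$$
The following identity is our only link between far fields and fields inside the medium.

\begin{lemma}\label{green}
Let $p\in H^1_{loc}(\R^m)$ be a radiating solution of the Helmholtz equation outside a compact subset of $B$. Then
\begin{equation}\label{gr}
\gamma_m\,a(p,v_g)=(p^\infty,\Sb g)\qquad\text{for all } g\in L^2(\Sp).
\end{equation}
Moreover, $\Sb$ is unitary.
\end{lemma}
\begin{proof}
Write $v_g=v^i+v^s$, where $v^i=\int_\Sp e^{ikx\cdot d}g(d)\,ds(d)$ and $v^s$ is radiating with far field pattern $F_bg$. Since $A$ and $n$ are real, integration by parts and \eqref{ff} give
$$a(p,v_g)=W(p,v^i)+W(p,v^s)=\gamma_m^{-1}(p^\infty,g)-2ik(p^\infty,F_bg),$$
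which is \eqref{gr}. Green's identity also gives $W(v_g,v_g)=W(v^i,v^i)=0$. Expanding the first of these by \eqref{ff}, we find $\Im\big(\gamma_m^{-1}(F_bg,g)\big)=k\|F_bg\|^2$, which is equivalent to $\|\Sb g\|=\|g\|$. Since $\Sb-I$ is compact, the isometry $\Sb$ is onto.
\end{proof}

The defect enters through the form
$$q(v,\varphi):=\int_{D_0}\big((A-A_0)\grad v\cdot\grad\overline\varphi-k^2(n-n_0)v\overline\varphi\big)\,dx.$$
Subtracting \eqref{bg} from \eqref{df} shows that the field $u\in H^1(B)$ which the defect scatters from an incident field $v\in X$ is determined by
\begin{equation}\label{src}
a(u,\varphi)=q(v+u,\varphi)\qquad\text{for all }\varphi\in H^1(B).
\end{equation}

\begin{lemma}\label{energy}
Assume that $k$ is not a transmission eigenvalue. Then \eqref{src} has a unique solution $u$ for each $v\in X$, and $\|u\|_{H^1(B)}\le C\|v\|_X$. If $v\ne0$, then $\Im q(v+u,v)>0$.
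\end{lemma}
\begin{proof}
Let $u$ be any solution and put $w:=v+u|_{D_0}$. Taking $\varphi=u$ in \eqref{src} gives $q(w,v)=q(w,w)-a(u,u)$, so that
$$\Im q(w,v)=\int_{D_0}\big(J[\grad w]+k^2\,\Im n_0\,|w|^2\big)\,dx+k\|u^\infty\|^2\ge0.$$
Suppose that this quantity is zero. Then $u^\infty=0$, and $u=0$ in $\Omega$ by (a) and (b). Hence $w=v$ on $\partial D_0$, and \eqref{src} becomes
$$\int_{D_0}\big(A_0\grad w\cdot\grad\overline\varphi-k^2n_0w\overline\varphi\big)\,dx=\int_{D_0}\big(A\grad v\cdot\grad\overline\varphi-k^2nv\overline\varphi\big)\,dx.$$
As $v\in X$, this says that $w$ solves \eqref{df} in $D_0$ and that \eqref{itp} holds. Therefore $w=v=0$ and $u=0$. This proves the last assertion, and the case $v=0$ proves uniqueness. By (c) and $\Re A_0\ge c_0I$, the form $a-q$ is coercive up to an $L^2$ term. The Fredholm alternative now gives existence and the bound.
\end{proof}

When $k$ is not a transmission eigenvalue, we can thus define a bounded operator $T:X\to X$ by
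$$(Tv,v')_X:=q(v+u,v'),\qquad v,v'\in X,$$
where $u$ solves \eqref{src}. Our sign for $T$ is opposite to that of \cite{CH}.

\begin{theorem}\label{fact}
If $k$ is not a transmission eigenvalue, then $\tilde F=H^*TH$.
\end{theorem}
\begin{proof}
For $v=Hg$ the solution of \eqref{src} is $u=\int_\Sp(u_0-u_b)(\cdot,d)g(d)\,ds(d)$, whose far field pattern is $(F_0-F_b)g$. By \eqref{gr} and \eqref{src}, for every $h\in L^2(\Sp)$,
\[
(\tilde Fg,h)=\gamma_m^{-1}(u^\infty,\Sb h)=a(u,v_h)=q(v+u,v_h)=(THg,Hh)_X.\qedhere
\]
\end{proof}

\section{The Factorization Method}
We begin with the range identity. For a bounded operator $L$ between Hilbert spaces,
\begin{equation}\label{doug}
\phi\in\Ran(L^*)\iff\text{there is $C$ such that }|(\phi,g)|\le C\|Lg\|\text{ for all }g.
\end{equation}
One direction is the Cauchy--Schwarz inequality. For the other, represent the bounded functional $Lg\mapsto(g,\phi)$ by the Riesz theorem.

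\begin{theorem}\label{range}
Let $X$ and $Y$ be Hilbert spaces, let $H:Y\to X$ and $T:X\to X$ be bounded, and let $\tilde F=H^*TH$ be compact. Assume that
\begin{enumerate}
\item[(i)] $\Im(Tv,v)>0$ for all $v\ne0$;
\item[(ii)] there are $\sigma\in\{1,-1\}$, $c_1>0$ and a compact operator $K$ from $X$ to a Hilbert space such that $\sigma\Re(Tv,v)\ge c_1\|v\|^2-\|Kv\|^2$ for all $v\in X$.
\end{enumerate}
Then \eqref{key} holds with positive constants $c$ and $C$, and $\Ran(\Fs^{1/2})=\Ran(H^*)$.
\end{theorem}
\begin{proof}
{\it Lower bound.} We first show that $|(Tv,v)|\ge c\|v\|^2$ for some $c>0$. Otherwise there are unit vectors $v_j\rightharpoonup v$ with $(Tv_j,v_j)\to0$. The nonnegative form $\Im(T\cdot,\cdot)$ is weakly lower semicontinuous, so $v=0$ by (i). Then $Kv_j\to0$, which contradicts (ii). Since $-|M|\le M\le|M|$ for every self-adjoint $M$, it follows that
$$c\|Hg\|^2\le|(\tilde Fg,g)|\le|(\Re\tilde Fg,g)|+|(\Im\tilde Fg,g)|\le(\Fs g,g).$$

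{\it Upper bound.} By (i) we have $|\Im\tilde F|=\Im\tilde F\le\|T\|H^*H$. It remains to bound $|M|$, where $M:=\sigma\Re\tilde F$. The factorization gives
\begin{equation}\label{M}
|(Mg,h)|\le\|T\|\,\|Hg\|\,\|Hh\|.
\end{equation}
Let $V$ be the linear span of the eigenvectors of $M$ with negative eigenvalues. For $0\ne g\in V$ we have $\sigma\Re(THg,Hg)=(Mg,g)<0$. So $H$ is injective on $V$, and $\|Kv\|^2\ge c_1\|v\|^2$ on $H(V)$ by (ii). As $K$ is compact, $H(V)$ contains no infinite orthonormal sequence. Hence $V$ is finite dimensional.

Let $e_1,\dots,e_N$ be an orthonormal basis of $V$ with $Me_j=-\mu_je_j$ and $\mu_j>0$. By the spectral theorem and \eqref{M},
$$(|M|g,g)=(Mg,g)+2\sum_{j=1}^N\mu_j|(g,e_j)|^2=(Mg,g)+2\sum_{j=1}^N\frac{|(Mg,e_j)|^2}{\mu_j}\le C\|Hg\|^2.$$
This proves \eqref{key}. Thus $\|\Fs^{1/2}g\|$ and $\|Hg\|$ are comparable, and \eqref{doug} gives the range identity.
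\end{proof}

We return to the scattering problem and identify the test functions in the range of $H^*$.

\begin{theorem}\label{thmH}
For every $z\in\R^m$, we have $\phi_z\in\Ran(H^*)$ if and only if $z\in D_0$.
\end{theorem}
\begin{proof}
Let $z\in D_0$. Choose $\chi_1,\chi_2\in C_0^\infty(D_0)$ with $\chi_1=1$ near $z$ and $\chi_2=1$ near the support of $\chi_1$. The radiating function $p:=(1-\chi_1)\G(\cdot,z)$ lies in $H^1_{loc}(\R^m)$ and solves \eqref{bg} outside the support of $\chi_1$. Hence $a(p,(1-\chi_2)v_g)=0$, and \eqref{gr} gives
$$|(\phi_z,g)|=|(p^\infty,\Sb g)|=|\gamma_m\,a(p,\chi_2v_g)|\le C\|Hg\|_X.$$
By \eqref{doug}, $\phi_z\in\Ran(H^*)$.

Conversely, let $\phi_z=H^*f$. By (c) there is a radiating $p\in H^1_{loc}(\R^m)$ such that $\gamma_m\,a(p,\varphi)=(f,\varphi)_{H^1(D_0)}$ for all $\varphi\in H^1(B)$. It solves \eqref{bg} in $\Omega$, and by \eqref{gr}
$$(p^\infty,\Sb g)=(f,Hg)_X=(\phi_z,g)=(\G^\infty(\cdot,z),\Sb g)\qquad\text{for all }g.$$
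Since $\Sb$ is onto, $p^\infty=\G^\infty(\cdot,z)$. By (a) and (b), $p=\G(\cdot,z)$ in the connected set $\Omega\setminus\{z\}$. If $z\in\Omega$, then $\G(\cdot,z)$ is of class $H^1$ near $z$, so $\delta_z\in H^{-1}(\R^m)$, which is false for $m\ge2$. If $z\in\partial D_0$, then $\Omega$ contains a small open cone with vertex $z$. By \eqref{sing}, $|x-z|^{1-m}$ is square integrable on this cone, which is also false. Hence $z\in D_0$.
\end{proof}

For the middle operator we assume that the contrast satisfies one of the following conditions.
\begin{enumerate}
\item[(A1)] $\Re A_0-A$ is uniformly positive definite in $D_0$.
\item[(A2)] For some constant $\alpha>0$, the matrix $A-\Re A_0-\alpha|\Im A_0|$ is uniformly positive definite and $\Re A_0-\alpha^{-1}|\Im A_0|\ge0$ in $D_0$.
\end{enumerate}

\begin{theorem}\label{thmT}
Assume that $k$ is not a transmission eigenvalue and that (A1) or (A2) holds. Then $T$ satisfies conditions (i) and (ii) of Theorem \ref{range}.
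\end{theorem}
\begin{proof}
Condition (i) is part of Lemma \ref{energy}. For (ii), take $\sigma=-1$ under (A1) and $\sigma=1$ under (A2). Since $a(u,u)=q(v+u,u)$ by \eqref{src},
$$\sigma(Tv,v)_X=a(u,u)+q(v+u,\sigma v-u).$$
Take real parts. By (c), the boundary term and the integral of $A[\grad u]$ over $B\setminus D_0$ are nonnegative, so
\begin{equation}\label{gard}
\sigma\Re(Tv,v)_X\ge\int_{D_0}Q_\sigma(\grad v,\grad u)\,dx-C\big(\|v\|^2_{L^2(D_0)}+\|u\|^2_{L^2(B)}\big),
\end{equation}
where
$$Q_\sigma(\xi,\eta):=A[\eta]+\Re\big((A-A_0)(\xi+\eta)\cdot\overline{(\sigma\xi-\eta)}\big),\qquad\xi,\eta\in\C^m.$$
Under (A1),
$$Q_{-1}(\xi,\eta)=A[\eta]+(\Re A_0-A)[\xi+\eta]\ge c_1|\xi|^2.$$
Under (A2), write $A-A_0=(A-\Re A_0)+iJ$ and use $2|J\eta\cdot\overline\xi|\le\alpha J[\xi]+\alpha^{-1}J[\eta]$ to get
\begin{align*}
Q_1(\xi,\eta)&=(A-\Re A_0)[\xi]+(\Re A_0)[\eta]-2\,\Im(J\eta\cdot\overline\xi)\\
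&\ge(A-\Re A_0-\alpha J)[\xi]+(\Re A_0-\alpha^{-1}J)[\eta]\ge c_1|\xi|^2.
\end{align*}
In both cases $c_1>0$ is independent of $x\in D_0$. Thus \eqref{gard} gives (ii) with $Kv:=(C+c_1)^{1/2}(v,u)\in L^2(D_0)\times L^2(B)$. This operator is compact by Lemma \ref{energy} and the compact embedding of $H^1$ into $L^2$.
\end{proof}

We can now prove the theorem of Cakoni and Harris.

\begin{theorem}\label{main}
Let the media be as in Section \ref{problem}, and let (A1) or (A2) hold. Assume that $k$ is not a transmission eigenvalue for $D_0$, or that $\Im n_0>0$ in $D_0$, or that $\Im A_0<0$ in $D_0$. Then for every $z\in\R^m$,
$$z\in D_0\quad\text{if and only if}\quad\phi_z\in\Ran(\Fs^{1/2}).$$
\end{theorem}
\begin{proof}
By Lemma \ref{absorb}, $k$ is not a transmission eigenvalue in any of the three cases. Theorems \ref{fact}, \ref{thmT} and \ref{range} give $\Ran(\Fs^{1/2})=\Ran(H^*)$, and Theorem \ref{thmH} finishes the proof.
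\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, $L^2(\Sp)$ has an orthonormal basis of eigenfunctions $\psi_j$ of $\Fs$ with eigenvalues $\lambda_j>0$, and
$$z\in D_0\quad\text{if and only if}\quad\sum_{j=1}^\infty\frac{|(\phi_z,\psi_j)|^2}{\lambda_j}<\infty.$$
\end{corollary}
\begin{proof}
If $\Fs g=0$, then $Hg=0$ by \eqref{key}, and $v_g=0$ by (b). The Herglotz function with density $g$ is then both entire and radiating, so it vanishes and $g=0$. Hence the compact nonnegative operator $\Fs$ is injective, and Picard's criterion applies.
\end{proof}

\begin{remark}
{\em Theorem \ref{main} contains every case of \cite[Theorem 4.9]{CH}. The case listed there in which $A-A_0$ is uniformly positive definite is (A2) with $\Im A_0=0$. When $\Im A_0=0$, that theorem assumes that $k$ is not a transmission eigenvalue. Otherwise it assumes either $\Im n_0>0$ in $D_0$, or $\Im A_0<0$ in $D_0$ together with a nonzero integral of $n-n_0$. Neither this integral condition nor the smoothness of $A_0$ and $n_0$ was needed above.}
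\end{remark}

\end{document}
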